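\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,fullpage}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Prof}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The phase diagram of the generalised ABC model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the phase diagram of the three-species ABC model on an interval with arbitrary couplings $v=(v_A,v_B,v_C)$, proving a conjecture of Barton, Lebowitz and Speer. When the vector of mean densities differs from $v$, the free energy has exactly one local minimiser at every temperature. When it equals $v$, there is a single transition, of second order. The proof rests on an explicit series for the period of the zero-sum three-species Lotka--Volterra system, which shows that the period is monotone for all positive $v$.
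\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The ABC model \cite{EvansKKM} is an exclusion process with three species of particles, and is one of the basic examples of phase separation in one dimension. Its weakly asymmetric version has a phase transition at a finite value of the asymmetry \cite{ClincyDE,FayolleF}. On an interval with closed ends the process is reversible \cite{AyyerCLMMS}, and this remains true when each pair of species is given its own asymmetry \cite{BartonLS}. The stationary weight of a word of length $N$ in the letters $A,B,C$, with prescribed content, is then
\begin{align*}
\exp\Big(-\frac{3\beta}{N}\big(v_C\,N_{BA}+v_A\,N_{CB}+v_B\,N_{AC}\big)\Big),
\end{align*}
where $N_{\alpha\gamma}$ counts the pairs in which a letter $\alpha$ lies to the left of a letter $\gamma$. Here $\beta>0$ is the inverse temperature, and the couplings are real numbers with $v_A+v_B+v_C=1$. This is the \textit{generalised ABC model}. The \textit{standard} model is the case $v=(\frac13,\frac13,\frac13)$.

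Let $N\to\infty$ with positive mean densities $r=(r_A,r_B,r_C)$. The phases of the system are the density profiles $\rho=(\rho_A,\rho_B,\rho_C)$ on $[0,1]$ with mean $r$ that minimise the free energy
\begin{align}
\label{F-def}
\F(\rho)&=\int_0^1\sum_{\alpha}\rho_\alpha(x)\log\rho_\alpha(x)\,dx+\beta\,\E(\rho),
\\
\label{E-def}
\E(\rho)&=3\iint_{0<x<y<1}\Big(v_C\,\rho_B(x)\rho_A(y)+v_A\,\rho_C(x)\rho_B(y)+v_B\,\rho_A(x)\rho_C(y)\Big)\,dx\,dy.
\end{align}
This functional is not convex at low temperature, and it can have many critical points. These are the positive solutions with mean $r$ of the zero-sum Lotka--Volterra system
\begin{align}
\label{ELE}
\rho_\alpha'=3\beta\,\rho_\alpha\,(v_{\alpha+1}\rho_{\alpha+2}-v_{\alpha+2}\rho_{\alpha+1}),
\end{align}
where indices are read in the cyclic order $ABC$. In 2011, Barton, Lebowitz and Speer proposed the following phase diagram \cite[Conjecture 2.1]{BartonLS}.

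\begin{conj}
{\rm (a)} Let $r=v$, and put $\beta_c=2\pi/(3\sqrt{v_Av_Bv_C})$. The solutions of \eqref{ELE} with mean $r$ are the constant one and, for each integer $n\geq1$ with $\beta>n\beta_c$, a solution of least period $1/n$ which is unique up to translation. The minimiser is the constant solution for $\beta\leq\beta_c$, and the solution with $n=1$ for $\beta>\beta_c$. The transition at $\beta_c$ is of second order.

{\rm (b)} Let $r\neq v$. Then $\F$ has a unique minimiser for every $\beta$.
\end{conj}

The conjecture extends the picture obtained for the standard model by Ayyer, Carlen, Lebowitz, Mohanty, Mukamel and Speer (see \cite{AyyerCLMMS} and its erratum), where \eqref{ELE} can be solved by elliptic functions. For other couplings, the following cases are established in \cite{BartonLS}. For $\beta<4\pi/3$ the functional is convex. Part (a) holds when $v$ is a permutation of $(\frac12,\frac14,\frac14)$, and for every positive $v$ the solution with $n=1$ is unique when $\beta$ is large. Part (b) holds when one coupling equals $1$, and when one coupling vanishes and the other two have opposite signs.

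We prove the conjecture in full. Part (b) is contained in Theorem \ref{thm:unique} and part (a) in Theorem \ref{thm:sym}. Together with Theorem \ref{thm:reg} they give the following table:
\begin{align*}
\begin{array}{|l|l|l|}
\hline
\text{parameters} & \text{local minimisers of }\F & \min\F
\\
\hline
r\neq v & \text{one, non-constant} & \text{analytic}
\\
r=v,\ \beta<\beta_c & \text{one, constant} & \text{analytic}
\\
r=v,\ \beta=\beta_c & \text{one, constant} & \text{jump in the second $\beta$-derivative}
\\
r=v,\ \beta>\beta_c & \text{one circle of translates} & \text{not differentiable in }v
\\
\hline
\end{array}
\end{align*}
These results go beyond the conjecture in three respects. {\bf 1.} Every local minimiser is a global one. The existence of other local minima, which would be metastable states, had been raised as a question even for the standard model \cite[Section 1]{BertiniCP}. {\bf 2.} Away from the set $\{r=v,\ \beta\geq\beta_c\}$ the minimiser is quadratically stable and depends analytically on all parameters. {\bf 3.} The period of the closed orbits of \eqref{ELE} is given by an explicit series with positive terms, and has strictly positive derivative. Monotonicity of this period was identified in \cite[Section 4]{BartonLS} as the obstacle to part (a), and as an open case of the period problem for quadratic centres \cite{Villadelprat}.

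We do not solve \eqref{ELE}. Instead, we study the map which sends the initial value of a solution to its mean. We show that this map is invertible on the solutions that go less than once around their orbit, and that solutions which go more than once around are unstable.

\subsection{Layout of the paper}

In Section \ref{se:flow} we write the critical profiles as trajectories of a planar Hamiltonian flow with a convex Hamiltonian. Section \ref{se:second} treats the second variation and the linearised flow. In Section \ref{se:period} we state the formula for the period, whose proof is postponed to Section \ref{se:proof}, and deduce that there are no conjugate points during the first revolution.

Section \ref{se:unique} turns this local statement into uniqueness of the minimiser for $r\neq v$. Section \ref{se:sym} treats the case $r=v$ and computes the jump of the specific heat. Stability and analyticity are proved in Section \ref{se:reg}.

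\subsection{Notation and conventions}

A vector $(p_A,p_B,p_C)$ whose entries sum to $1$ is identified with the point $(p_A,p_B)\in\R^2$. We write $\Delta\subset\R^2$ for the open triangle of such vectors with positive entries. Throughout, $r\in\Delta$, while $v$ is any point of $\R^2$. We put
\begin{align*}
T=3\beta,
\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\qquad
\det(a,b)=\ip{Ja}{b}\quad\text{for }a,b\in\R^2.
\end{align*}
The parameter $T$ will play the role of a time. Integrals without limits are over $x\in[0,1]$.

A \textit{profile} is a measurable map $\rho:[0,1]\to\overline\Delta$, defined up to null sets, and $\Prof_r$ is the set of profiles with $\int\rho=r$. We write $F=\inf_{\Prof_r}\F$. A profile $\rho\in\Prof_r$ is a \textit{local minimiser} if, for each $\tilde\rho\in\Prof_r$,
\begin{align*}
\F\big(\rho+\epsilon(\tilde\rho-\rho)\big)\geq\F(\rho)\qquad\text{for all sufficiently small }\epsilon>0.
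\end{align*}
This includes local minimisers for the weak topology and for every $L^p$ norm. A \textit{variation} is a Lipschitz map $\psi=(\psi_A,\psi_B):[0,1]\to\R^2$ with $\psi(0)=\psi(1)=0$. Any two elements of $\Prof_r$ differ by the derivative of a variation.

\section{Critical profiles and a planar Hamiltonian flow}
\label{se:flow}

In this section we reduce the minimisation problem to an equation in $\R^2$. The Hamiltonian structure of zero-sum systems such as \eqref{ELE} is well known \cite{AkinL}.

\subsection{Energy and entropy}

\begin{lem}
\label{lem:energy}
For a profile $\rho$ and a variation $\psi$,
\begin{align}
\label{E-var}
\beta\,\E(\rho+\psi')=\beta\,\E(\rho)+T\int\ip{\psi}{J(\rho-v)}+\frac T2\int\ip{\psi}{J\psi'}.
\end{align}
\end{lem}

\begin{proof}
Put $\psi_C=-\psi_A-\psi_B$. For bounded $f$ we have $\iint_{x<y}\psi_\alpha'(x)f(y)=\int\psi_\alpha f$ and $\iint_{x<y}f(x)\psi_\alpha'(y)=-\int\psi_\alpha f$. The part of $\frac13\E(\rho+\psi')$ which is linear in $\psi$ is therefore the integral of
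\begin{multline*}
v_C(\psi_B\rho_A-\psi_A\rho_B)+v_A(\psi_C\rho_B-\psi_B\rho_C)+v_B(\psi_A\rho_C-\psi_C\rho_A)
\\
=\psi_A(v_B-\rho_B)+\psi_B(\rho_A-v_A)=\ip{\psi}{J(\rho-v)}.
\end{multline*}
After integration by parts, the quadratic part is
\begin{align*}
\int\big(v_C\psi_B\psi_A'+v_A\psi_C\psi_B'+v_B\psi_A\psi_C'\big)
=(v_A+v_B+v_C)\int\psi_B\psi_A'=\frac12\int\ip{\psi}{J\psi'}.
\end{align*}
\end{proof}

The convex function $s(p)=\sum_\alpha p_\alpha\log p_\alpha$ on $\overline\Delta$ has Legendre transform
\begin{align*}
\Lambda(\xi)=\log(1+e^{\xi_1}+e^{\xi_2}).
\end{align*}
The map $\xi\mapsto p(\xi)=\nabla\Lambda(\xi)$ is a diffeomorphism from $\R^2$ onto $\Delta$, with inverse
\begin{align*}
\xi=\nabla s(p)=\big(\log(p_A/p_C),\,\log(p_B/p_C)\big).
\end{align*}
Its derivative is
\begin{align}
\label{G-def}
G(\xi)=\nabla^2\Lambda(\xi)=\begin{pmatrix}p_A(1-p_A)&-p_Ap_B\\-p_Ap_B&p_B(1-p_B)\end{pmatrix},
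\qquad 0<G\leq I,\qquad\det G=p_Ap_Bp_C,
\end{align}
and $\nabla^2s=G^{-1}$ at the corresponding point.

\subsection{The flow}

Let $\rho=p(\xi)$, with $\xi:[0,1]\to\R^2$ continuous. By Lemma \ref{lem:energy}, the derivative of $\F$ at $\rho$ in the direction $\psi'$ is $\int\ip{\psi'}{\xi}+T\int\ip{\psi}{J(\rho-v)}$. It vanishes for all variations precisely when $\xi'=TJ(\rho-v)$, which is \eqref{ELE} written in the variable $\xi$. We therefore introduce the vector field
\begin{align*}
X(\xi)=J\big(p(\xi)-v\big).
\end{align*}
It is bounded and real analytic, so its flow $\varphi_t$ is defined for all times.

\begin{defn}
For $z\in\R^2$, the \textit{critical profile} $\rho^z$ and its mean $\Phi(z)\in\Delta$ are
\begin{align*}
\rho^z(x)=p\big(\varphi_{Tx}(z)\big),\qquad\Phi(z)=\int\rho^z.
\end{align*}
\end{defn}

Integrating the equation of motion gives
\begin{align}
\label{Phi}
\Phi(z)=v+(TJ)^{-1}\big(\varphi_T(z)-z\big).
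\end{align}

There are two possible phase portraits. If $v\in\Delta$, then $X=J\nabla H$, where
\begin{align}
\label{H-def}
H(\xi)=\Lambda(\xi)-\ip{v}{\xi}+s(v)=\sum_\alpha v_\alpha\log\frac{v_\alpha}{p_\alpha(\xi)}.
\end{align}
The function $H$ is strictly convex, tends to infinity with $|\xi|$, and takes its minimum value $0$ at the rest point $z_*=\nabla s(v)$. Each level set $\{H=h\}$ with $h>0$ is a single closed orbit, traversed anticlockwise. We denote its period by $\tau(h)$, and we set
\begin{align}
\label{tau0}
\tau(0)=\frac{2\pi}{\sqrt{v_Av_Bv_C}}=3\beta_c.
\end{align}
If $v\notin\Delta$, there is a vector $e$ with $\ip{e}{p-v}>0$ for all $p\in\Delta$. Then
\begin{align}
\label{half-plane}
\ip{Je}{X(\xi)}>0\qquad\text{for all }\xi\in\R^2,
\end{align}
and there are no rest points or closed orbits. To treat both cases at once, we define
\begin{align*}
\Pi(z)=
\begin{cases}
\tau(H(z)),& v\in\Delta,\\
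\infty,& v\notin\Delta.
\end{cases}
\end{align*}
By \eqref{Phi},
\begin{align}
\label{boundary}
\Pi(z)=T\quad\Longrightarrow\quad\Phi(z)=v.
\end{align}

\subsection{Minimisers are critical profiles}

For global minimisers the next lemma is known \cite[Theorem 4.1]{AyyerCLMMS}, \cite[Section 2]{BartonLS}. We give a short proof which also covers local ones.

\begin{lem}
\label{lem:exist}
The functional $\F$ is weakly lower semicontinuous on $\Prof_r$ and attains its infimum. Every local minimiser equals $\rho^z$ for some $z$ with $\Phi(z)=r$.
\end{lem}

\begin{proof}
The set $\Prof_r$ is weakly compact in $L^2$. On it, $\E$ is weakly continuous because its kernel is square integrable. The functional $\int s(\rho)$ is convex and strongly continuous, hence weakly lower semicontinuous. This proves the first statement.

Let $\rho$ be a local minimiser, and put $w(x)=TJ\int_0^x(\rho-v)$. The function $\Lambda(z)-\ip{r}{z}=-\sum_\alpha r_\alpha\log p_\alpha(z)$ tends to infinity with $|z|$. Since $w$ is bounded and $\Lambda$ is Lipschitz, so does $\int\Lambda(z+w)-\ip{r}{z}$. At a point $z$ where the latter function is minimal, the profile $\tilde\rho=p(z+w)$ has mean $r$. Write $\tilde\rho-\rho=\psi'$. Convexity of $s$ and Lemma \ref{lem:energy} give, for small $\epsilon>0$,
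\begin{align*}
0\leq\F(\rho+\epsilon\psi')-\F(\rho)\leq\epsilon\int\Big(s(\tilde\rho)-s(\rho)+\ip{\psi}{w'}\Big)+O(\epsilon^2).
\end{align*}
Now $\int\ip{\psi}{w'}=-\int\ip{\psi'}{z+w}=\int\ip{\rho-\tilde\rho}{\nabla s(\tilde\rho)}$. Hence
\begin{align*}
\int\Big(s(\rho)-s(\tilde\rho)-\ip{\rho-\tilde\rho}{\nabla s(\tilde\rho)}\Big)\leq0,
\end{align*}
and strict convexity forces $\rho=\tilde\rho$. Thus $\xi=z+w$ satisfies $\xi(0)=z$ and $\xi'=TX(\xi)$, so $\rho=\rho^z$.
\end{proof}

\section{Second variation and monodromy matrix}
\label{se:second}

In this section we fix $z\in\R^2$ and linearise around its trajectory. The \textit{monodromy matrix} $M(t)=D\varphi_t(z)$ satisfies
\begin{align}
\label{M-def}
\dot M(t)=JG(\varphi_t(z))\,M(t),\qquad M(0)=I,\qquad M(t)X(z)=X(\varphi_t(z)).
\end{align}
Since $JG$ has trace zero, $\det M(t)=1$. Differentiating \eqref{Phi}, we obtain
\begin{align}
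\label{jacobian}
\det D\Phi(z)=T^{-2}\det\big(M(T)-I\big).
\end{align}

\subsection{Profiles which make more than one revolution}

Abbreviate $G=G(\varphi_{Tx}(z))$. For every variation $\psi$, Lemma \ref{lem:energy} and Taylor's formula give
\begin{align*}
\F(\rho^z+\epsilon\psi')=\F(\rho^z)+\tfrac12\epsilon^2Q(\psi,\psi)+O(\epsilon^3),
\end{align*}
where
\begin{align}
\label{Q-def}
Q(\chi,\psi)=\int\ip{\chi'}{G^{-1}\psi'}+T\int\ip{\chi}{J\psi'}=\int\ip{\chi'}{G^{-1}\psi'-TJ\psi}.
\end{align}
Integration by parts shows that $Q$ is symmetric. The perturbed profile is admissible for small $\epsilon$, because $\rho^z$ stays in a compact subset of $\Delta$. Hence $Q(\psi,\psi)\geq0$ for all $\psi$ if $\rho^z$ is a local minimiser. The following is Jacobi's classical argument at a conjugate point.

\begin{lem}
\label{lem:unstable}
If $\Pi(z)<T$, then $Q(\psi,\psi)<0$ for some variation $\psi$. In particular, $\rho^z$ is not a local minimiser.
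\end{lem}

\begin{proof}
There is a vector $u\neq0$ with $M(\Pi(z))u=u$. For $z\neq z_*$ we take $u=X(z)$. For $z=z_*$ any $u\neq 0$ will do: by \eqref{G-def} we have $(JG(z_*))^2=-\omega^2I$ with $\omega=\sqrt{v_Av_Bv_C}=2\pi/\tau(0)$, so that
\begin{align}
\label{M-rest}
M(t)=\cos(\omega t)\,I+\omega^{-1}\sin(\omega t)\,JG(z_*).
\end{align}
Put $a=\Pi(z)/T\in(0,1)$ and $y(x)=M(Tx)u$. Define a variation $\psi_0$ by $\psi_0=(TJ)^{-1}(y-u)$ on $[0,a]$ and $\psi_0=0$ on $[a,1]$. On $(0,a)$ we have $\psi_0'=Gy$, and therefore $G^{-1}\psi_0'-TJ\psi_0=u$. By \eqref{Q-def},
\begin{align*}
Q(\chi,\psi_0)=\ip{\chi(a)}{u}\qquad\text{for every variation }\chi.
\end{align*}
In particular $Q(\psi_0,\psi_0)=0$. Choose $\chi$ with $\chi(a)=u$, and let $\psi=\psi_0-\delta\chi$. Then $Q(\psi,\psi)=-2\delta|u|^2+\delta^2Q(\chi,\chi)$, which is negative for small $\delta>0$.
\end{proof}

\subsection{Rotation angles}

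For $u\neq0$, let $\theta_u(t)$ be the angle through which $M(t)u$ has turned since time $0$. Thus $\theta_u$ is continuous and $\theta_u(0)=0$.

\begin{lem}
\label{lem:angle}
The rotation angles have the following properties:
\begin{enumerate}
\item Each $\theta_u$ is strictly increasing.
\item $|\theta_u(t)-\theta_{\tilde u}(t)|<\pi$ for all non-zero $u,\tilde u$ and all $t$.
\item If $\theta_u(T)<2\pi$ for all $u\neq0$, then $\det(M(T)-I)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
With $y=M(t)u$ we have $\dot\theta_u=\det(y,\dot y)/|y|^2=\ip{y}{Gy}/|y|^2>0$, which is (1).

If $u$ and $\tilde u$ are parallel, then $\theta_u=\theta_{\tilde u}$. Otherwise $M(t)u$ and $M(t)\tilde u$ are never parallel, so the angle between them stays in one open interval of length $\pi$. This gives (2).

Under the hypothesis of (3), every $\theta_u(T)$ lies in $(0,2\pi)$, so $M(T)$ has no positive eigenvalue. The polynomial $\det(M(T)-\lambda I)$ equals $1$ at $\lambda=0$, and is therefore positive at $\lambda=1$.
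\end{proof}

\section{The period function}
\label{se:period}

To apply Lemma \ref{lem:angle} along a closed orbit, we need to know in which direction the flow shears the neighbouring orbits. This is decided by the sign of $\tau'$.

\subsection{A positive series for the period}

Let $v\in\Delta$. For $h>0$ define
\begin{align}
\label{k-def}
b(h)=\frac12-\frac1h+\frac1{e^h-1},
\qquad
k(h)=\frac1h\Big(b(h/v_A)+b(h/v_B)+b(h/v_C)-b(h)\Big).
\end{align}
We have $b'(h)=h^{-2}-(2\sinh(h/2))^{-2}>0$ and $b(h)=h/12+O(h^3)$, so $b$ increases from $0$ to $\frac12$. Since $0<v_\alpha<1$, the function $k$ is positive. It extends to a bounded continuous function on $[0,\infty)$, with
\begin{align}
\label{k-ends}
k(0)=\frac1{12}\Big(\frac1{v_A}+\frac1{v_B}+\frac1{v_C}-1\Big)>0,
\qquad
k(h)\sim\frac1h\quad(h\to\infty).
\end{align}
We write $k^{*m}$ for the $m$-fold convolution of $k$ with itself on $[0,\infty)$.

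\begin{thm}
\label{thm:period}
For every $v\in\Delta$, the function $\tau$ is continuously differentiable on $[0,\infty)$, and
\begin{align}
\label{series}
\tau'(h)=\tau(0)\sum_{m=1}^{\infty}\frac{k^{*m}(h)}{m!}\;\geq\;\tau(0)\,k(h)>0.
\end{align}
In particular, $\tau$ is an increasing bijection from $[0,\infty)$ onto $[\tau(0),\infty)$.
\end{thm}

The proof is given in Section \ref{se:proof}. It uses none of the intervening results.

\begin{ex}
In the two cases treated in \cite{AyyerCLMMS,BartonLS}, the period is a complete elliptic integral:
\begin{align*}
v=(\tfrac13,\tfrac13,\tfrac13):&\qquad\tau(h)=\tau(0)\;{}_2F_1\big(\tfrac13,\tfrac23;1;1-e^{-3h}\big),
\\
v=(\tfrac12,\tfrac14,\tfrac14):&\qquad\tau(h)=\tau(0)\;{}_2F_1\big(\tfrac14,\tfrac34;1;1-e^{-4h}\big).
\end{align*}
These formulae, which we do not use, can be checked against \eqref{laplace} below with Gauss's summation and multiplication theorems. They give $\tau'(0)/\tau(0)=\frac23$ and $\frac34$, in agreement with \eqref{k-ends} and \eqref{series}.
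\end{ex}

Theorem \ref{thm:period} can be stated without reference to the particle system.

\begin{cor}
\label{cor:quadratic}
Suppose that a non-zero quadratic vector field on the plane has three invariant lines which bound a triangle, and an equilibrium inside this triangle. Then all other orbits inside the triangle are closed, and their period increases strictly from the equilibrium to the boundary.
\end{cor}

\begin{proof}
In barycentric coordinates, invariance of the lines gives $\dot p_\alpha=p_\alpha\sum_\gamma a_{\alpha\gamma}p_\gamma$ for a non-zero matrix $a$. The identity $\sum_\alpha\dot p_\alpha=0$ forces $a$ to be antisymmetric. Its kernel is spanned by the equilibrium $v\in\Delta$, and this determines $a$ up to a scalar. The vector field is therefore a constant multiple of \eqref{ELE}.
\end{proof}

\subsection{Absence of conjugate points}

Relations between the derivative of a period function and Sturm oscillation theory are familiar from scalar boundary value problems \cite{Schaaf}. The version we need is the following.

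\begin{prop}
\label{prop:local}
If $\Pi(z)>T$, then $\det(M(T)-I)>0$, and hence $\det D\Phi(z)>0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:angle}(3) and \eqref{jacobian}, it is enough to show that $\theta_u(T)<2\pi$ for all $u\neq0$. Write $X=X(z)$.

First let $v\notin\Delta$. By \eqref{half-plane} and \eqref{M-def}, the vector $M(t)X$ stays in a fixed open half-plane, so $\theta_X(T)<\pi$. Lemma \ref{lem:angle}(2) then gives $\theta_u(T)<2\pi$.

Now let $v\in\Delta$, and put $h=H(z)$ and $\tau=\tau(h)>T$. By Lemma \ref{lem:angle}(1) it suffices to prove that $\theta_u(\tau)\leq2\pi$. If $h=0$, then \eqref{M-rest} shows that $M(t)u$ goes once around an ellipse in time $\tau$, so $\theta_u(\tau)=2\pi$.

Suppose that $h>0$. The vector $M(t)X$ is the velocity along a simple closed convex curve, so $\theta_X(\tau)=2\pi$. Choose a smooth curve $\zeta$ with $\zeta(h)=z$ and $H(\zeta(\tilde h))=\tilde h$ for $\tilde h$ near $h$, and let $Y=\zeta'(h)$. Then
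\begin{align*}
\det(Y,X)=\ip{Y}{\nabla H(z)}=1.
\end{align*}
Differentiating the identity $\varphi_{\tau(\tilde h)}(\zeta(\tilde h))=\zeta(\tilde h)$ at $\tilde h=h$ gives
\begin{align*}
M(\tau)Y=Y-\tau'(h)X,
\end{align*}
while $M(\tau)X=X$. Write $u=c_1X+c_2Y$. If $c_2=0$, then $\theta_u(\tau)=2\pi$. If $c_2\neq0$, then Theorem \ref{thm:period} gives
\begin{align*}
\det\big(u,M(\tau)u\big)=-c_2\,\tau'(h)\det(u,X)=-c_2^2\,\tau'(h)<0,
\end{align*}
so that $\sin\theta_u(\tau)<0$. By Lemma \ref{lem:angle}(2) we also have $\pi<\theta_u(\tau)<3\pi$. Hence $\theta_u(\tau)<2\pi$.
\end{proof}

\section{Uniqueness of the minimiser}
\label{se:unique}

We now pass from local to global invertibility of $\Phi$. The argument is of Hadamard's type, as used for exponential maps in geometric control theory \cite{AgrachevBB}. It applies here because, by \eqref{boundary}, the whole boundary of the region $\{\Pi>T\}$ is mapped to the single point $v$.

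\subsection{Inverting the mean}

\begin{prop}
\label{prop:global}
For every $r\in\Delta\setminus\{v\}$ there is exactly one $z\in\R^2$ with $\Phi(z)=r$ and $\Pi(z)>T$.
\end{prop}

\begin{proof}
For $0\leq t\leq T$, let $\Phi_t(z)=\int_0^1p(\varphi_{tx}(z))\,dx$, so that $\Phi_0=p$ and $\Phi_T=\Phi$. The vector field $X$ is bounded and the functions $\log p_\alpha$ are Lipschitz on $\R^2$. Hence there is a constant $C$, locally bounded in $(T,v)$, such that
\begin{align}
\label{proper}
C^{-1}p_\alpha(z)\leq\Phi_t(z)_\alpha\leq C\,p_\alpha(z)
\qquad(\alpha=A,B,C;\ z\in\R^2;\ 0\leq t\leq T).
\end{align}
It follows that $\Phi_t:\R^2\to\Delta$ is a proper homotopy. The map $\Phi_0$ is an orientation preserving diffeomorphism, so $\Phi$ is a proper map of degree $1$.

Let $U=\{z:\Pi(z)>T\}$. If $v\notin\Delta$, then $U=\R^2$. If $v\in\Delta$, then $\Pi$ is continuous and tends to infinity with $|z|$, by Theorem \ref{thm:period}. In both cases $U$ is open and its complement is compact, and \eqref{boundary} shows that $\Phi(\partial U)\subset\{v\}$.

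Put $\Omega=\Delta\setminus\{v\}$ and $W=U\cap\Phi^{-1}(\Omega)$. For every compact $K\subset\Omega$, the set
\begin{align*}
W\cap\Phi^{-1}(K)=\overline U\cap\Phi^{-1}(K)
\end{align*}
is compact. Thus $\Phi:W\to\Omega$ is proper, and by Proposition \ref{prop:local} it is a local diffeomorphism. The number of preimages in $W$ of a point of $\Omega$ is therefore finite and locally constant. Since $\Omega$ is connected, this number is constant.

To find its value, take a point of $\Omega$ outside the compact set $\Phi(\R^2\setminus U)\subset\Delta$. All of its preimages in $\R^2$ lie in $W$, where the Jacobian of $\Phi$ is positive. Their number is consequently the degree of $\Phi$, which is $1$.
\end{proof}

\subsection{The case $r\neq v$}

\begin{thm}
\label{thm:unique}
Let $\beta>0$, let $v_A,v_B,v_C$ be real numbers with sum $1$, and let $r\in\Delta$ with $r\neq v$. Then $\F$ has exactly one local minimiser on $\Prof_r$, and it is the unique global minimiser. It is the profile $\rho^z$, where $z$ is the point given by Proposition \ref{prop:global}. At every other solution of \eqref{ELE} in $\Prof_r$, the second variation takes negative values.
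\end{thm}

\begin{proof}
Let $\Phi(z')=r$. Since $r\neq v$, \eqref{boundary} excludes $\Pi(z')=T$. By Proposition \ref{prop:global}, either $z'=z$ or $\Pi(z')<T$, and in the second case Lemma \ref{lem:unstable} applies. By Lemma \ref{lem:exist}, the only possible local minimiser is therefore $\rho^z$. A global minimiser exists and is a local minimiser, so it equals $\rho^z$.
\end{proof}

\begin{remark}
The normalisation $v_A+v_B+v_C=1$ loses nothing. A positive sum can be absorbed in $\beta$. A negative sum is made positive by the reflection $x\mapsto1-x$, which changes the sign of $\E$ up to a constant on $\Prof_r$. If the sum is zero, the proof of Lemma \ref{lem:energy} shows that $\E$ is affine on $\Prof_r$, so that $\F$ is strictly convex.
\end{remark}

\section{Specialisation to $r=v$}
\label{se:sym}

In this section $r=v\in\Delta$, and we regard $F$ as a function of $\beta$. The constant profile has free energy
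\begin{align*}
F_0(\beta)=s(v)+\tfrac92\,\beta\,v_Av_Bv_C.
\end{align*}
Let $\A(h)$ be the area of $\{H\leq h\}$. By the coarea formula, $\A(h)=\int_0^h\tau(\tilde h)\,d\tilde h$.

\begin{thm}
\label{thm:sym}
Let $r=v\in\Delta$.
\begin{enumerate}
\item The solutions of \eqref{ELE} in $\Prof_r$ are the constant profile and, for each integer $n\geq1$ with $\beta>n\beta_c$, the translates of one solution of least period $1/n$.
\item For $\beta\leq\beta_c$, the only local minimiser is the constant profile. For $\beta>\beta_c$, the local minimisers are the translates of the solution with $n=1$, and all of them are global minimisers.
\item We have $F=F_0$ for $\beta\leq\beta_c$, and
\begin{align}
\label{F-formula}
F(\beta)=F_0(\beta)+\frac{\A(h)}{3\beta}-h,\qquad\tau(h)=3\beta,
\end{align}
for $\beta>\beta_c$. The function $F$ is continuously differentiable. At $\beta_c$, the specific heat $-\beta^2F''(\beta)$ jumps from $0$ to
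\begin{align*}
\frac{12}{v_A^{-1}+v_B^{-1}+v_C^{-1}-1}.
\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{Phi}, the equation $\Phi(z)=v$ holds if and only if $z=z_*$, or $H(z)>0$ and $\tau(H(z))=T/n$ for some integer $n\geq1$. By Theorem \ref{thm:period} and \eqref{tau0}, the equation $\tau(h)=T/n$ has one solution $h>0$ if $\beta>n\beta_c$, and none otherwise. Moving $z$ along the orbit $\{H=h\}$ translates $\rho^z$ modulo $1$. This proves (1).

For $\beta\leq\beta_c$, part (2) follows from (1) and Lemma \ref{lem:exist}. For $\beta>\beta_c$, Lemma \ref{lem:unstable} excludes the constant profile and all solutions with $n\geq2$. It remains to compute the free energy of a solution $\rho=\rho^z$ with $n=1$.

Write $\xi(x)=\varphi_{Tx}(z)$ and $h=H(z)$. Then $\rho=v+\psi'$, where
\begin{align}
\label{psi-orbit}
\psi=(TJ)^{-1}(\xi-z).
\end{align}
The curve $\xi$ goes once anticlockwise around $\{H\leq h\}$, so $\int\det(\xi,\xi')=2\A(h)$. Lemma \ref{lem:energy}, applied at the constant profile, gives
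\begin{align*}
\beta\,\E(\rho)-\beta\,\E(v)=-\frac T2\int\det(\psi,\psi')=-\frac{\A(h)}{T}.
\end{align*}
From $s(\rho)=\ip{\rho}{\xi}-\Lambda(\xi)$ and \eqref{H-def} we find $s(\rho)-s(v)=\ip{\rho-v}{\xi}-h$. Since $\rho-v=(TJ)^{-1}\xi'$, this gives
\begin{align*}
\int s(\rho)-s(v)=\frac1T\int\det(\xi,\xi')-h=\frac{2\A(h)}{T}-h.
\end{align*}
The sum of these two contributions does not depend on the position of $z$ on the orbit. This completes the proof of (2), and proves \eqref{F-formula}.

For $T>\tau(0)$, the relation $\A'(h)=\tau(h)=T$ gives
\begin{align*}
\frac{d}{dT}(F-F_0)=-\frac{\A(h)}{T^2},
\qquad
-T^2\frac{d^2}{dT^2}(F-F_0)=\frac{\tau(h)}{\tau'(h)}-\frac{2\A(h)}{T}.
\end{align*}
As $T\downarrow\tau(0)$ we have $h\downarrow0$. Then $F-F_0$ and its first derivative tend to $0$, while the second expression tends to $\tau(0)/\tau'(0)=1/k(0)$. Since $F_0$ is affine and $T=3\beta$, part (3) follows from \eqref{k-ends}.
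\end{proof}

\section{Stability and analyticity}
\label{se:reg}

We now let all the parameters $(\beta,r,v)\in(0,\infty)\times\Delta\times\R^2$ vary. Define
\begin{align*}
\Sigma=\{(\beta,r,v):\ r=v,\ \beta\geq\beta_c\}.
\end{align*}
Theorems \ref{thm:unique} and \ref{thm:sym} show that outside $\Sigma$ there is a unique minimiser $\rho^z$, and that $\Pi(z)>T$. The next theorem rules out any further transition, of any order.

\begin{thm}
\label{thm:reg}
The free energy has the following properties:
\begin{enumerate}
\item For $(\beta,r,v)\notin\Sigma$ there is a constant $c>0$ such that
\begin{align*}
\F(\rho)-F\geq c\int|\rho-\rho^z|^2\qquad\text{for all }\rho\in\Prof_r.
\end{align*}
\item Outside $\Sigma$, the minimiser and $F$ are real analytic functions of $(\beta,r,v)$.
\item The function $F$ is not analytic at any point of $\Sigma$. When $r=v$ and $\beta>\beta_c$, it is not differentiable with respect to $v$.
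\end{enumerate}
\end{thm}

\begin{proof}
(1) The form $Q$ at the minimiser extends continuously to the Sobolev space $H_0^1$, where it is non-negative. Suppose that $Q(\psi,\psi)=0$. Then $Q(\chi,\psi)=0$ for all $\chi$, so \eqref{Q-def} shows that $G^{-1}\psi'-TJ\psi$ is a constant $u$. The function $y=u+TJ\psi$ solves $y'=TJGy$ with $y(0)=y(1)=u$, that is, $M(T)u=u$. Proposition \ref{prop:local} gives $u=0$, hence $y=0$ and $\psi=0$. Thus $Q$ is positive definite.

Write $\rho=\rho^z+\psi'$ and $\xi(x)=\varphi_{Tx}(z)$. Lemma \ref{lem:energy} and the equation $\xi'=TJ(\rho^z-v)$ give the exact identity
\begin{align}
\label{exact}
\F(\rho)-F=\int R(\rho)+\frac T2\int\ip{\psi}{J\psi'},
\qquad
R(\rho)=s(\rho)-\ip{\xi}{\rho}+\Lambda(\xi).
\end{align}
Since $\nabla^2s\geq I$, we have $R(\rho)\geq\frac12|\psi'|^2$.

If (1) fails, there are profiles $\rho_j=\rho^z+\psi_j'$ with $\epsilon_j=\|\psi_j'\|_{L^2}>0$ and $(\F(\rho_j)-F)/\epsilon_j^2\to0$. The $\epsilon_j$ are bounded, so this is a minimising sequence, and it converges weakly to the unique minimiser. Hence $\psi_j\to0$ uniformly, and \eqref{exact} shows that $\epsilon_j\to0$. Along a subsequence, $\chi_j=\psi_j/\epsilon_j$ converges to some $\chi$, both uniformly and weakly in $H_0^1$. In particular, $\int\ip{\chi_j}{J\chi_j'}\to\int\ip{\chi}{J\chi'}$.

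For any bounded measurable $\eta:[0,1]\to\R^2$, Fenchel's inequality gives
\begin{align*}
R(\rho_j)\geq\epsilon_j\ip{\eta}{\rho_j}-\Lambda(\xi+\epsilon_j\eta)+\Lambda(\xi)
=\epsilon_j^2\Big(\ip{\eta}{\chi_j'}-\tfrac12\ip{\eta}{G\eta}\Big)+O(\epsilon_j^3).
\end{align*}
Letting $j\to\infty$ and then optimising over $\eta$, we obtain
\begin{align*}
\liminf_{j\to\infty}\ \epsilon_j^{-2}\int R(\rho_j)\geq\frac12\int\ip{\chi'}{G^{-1}\chi'}.
\end{align*}
Dividing \eqref{exact} by $\epsilon_j^2$ now gives $Q(\chi,\chi)\leq0$, so $\chi=0$. But then the second term in \eqref{exact} is $o(\epsilon_j^2)$, while the first is at least $\frac12\epsilon_j^2$. This is a contradiction.

(2) The map $\Phi$ is real analytic in $(z,T,v)$. Fix a parameter point outside $\Sigma$, with minimiser $\rho^z$. By Proposition \ref{prop:local} and the analytic implicit function theorem, for nearby parameters the equation $\Phi=r$ has a unique solution near $z$, and this solution is analytic in the parameters. We must check that it gives the minimiser.

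Take a sequence of parameter points converging to the fixed one, with minimisers $\rho^{z_j}$. By \eqref{proper}, the $z_j$ are bounded. The free energy of $\rho^{z_j}$ is at most that of the profile on the analytic branch. Any limit point $z'$ therefore satisfies $\Phi(z')=r$ and $\F(\rho^{z'})\leq\F(\rho^z)$, and uniqueness gives $z'=z$. So $z_j\to z$, and $z_j$ lies on the branch for large $j$.

(3) At $\beta=\beta_c$ this follows from Theorem \ref{thm:sym}(3). Fix $r$ and a value of $\beta$ above the critical value for $v=r$, and let $v$ vary. For $\rho=r+\psi'$, Lemma \ref{lem:energy} shows that
\begin{align*}
\F(\rho)-\F(r)-T\Big\langle\int\psi,\ J(r-v)\Big\rangle
\end{align*}
does not depend on $v$. Thus $\F(\rho)$ is affine in $v$, and profiles with different values of $\int\psi$ give different slopes. For the minimisers at $v=r$, formula \eqref{psi-orbit} gives $\int\psi=(TJ)^{-1}(\bar\xi-z)$. Here $\bar\xi$ is the time average of the orbit, which does not depend on the starting point $z$. Hence $F$ is a minimum of affine functions of $v$, and at $v=r$ this minimum is attained by functions with different slopes. It cannot be differentiable there.
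\end{proof}

\section{Computation of the period function}
\label{se:proof}

In this section we prove Theorem \ref{thm:period}. The idea of identifying the Laplace transform of a period function with a partition function is due to Rothe \cite{Rothe}, who applied it to the classical predator--prey system. Monotonicity for that system was also proved by Waldvogel \cite{Waldvogel}. For \eqref{H-def} the partition function is a quotient of gamma functions, which we invert with Binet's formula. Complete monotonicity of closely related quotients has been studied by Alzer \cite{Alzer} and Ouimet \cite{Ouimet}.

\subsection{The partition function}

Let $v\in\Delta$. The speed of the flow is $|\nabla H|$, so
\begin{align*}
\tau(h)=\oint_{H=h}\frac{d\ell}{|\nabla H|},
\end{align*}
which is continuous for $h>0$. For $\sigma>0$, the coarea formula gives
\begin{align*}
\int_0^\infty e^{-\sigma h}\tau(h)\,dh=\int_{\R^2}e^{-\sigma H(\xi)}\,d\xi.
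\end{align*}
By \eqref{G-def}, the change of variables $p=p(\xi)$ turns $d\xi$ into $dp_A\,dp_B/(p_Ap_Bp_C)$. Using \eqref{H-def} and Dirichlet's integral, we obtain
\begin{align}
\label{laplace}
\int_0^\infty e^{-\sigma h}\tau(h)\,dh
=\int_\Delta\ \prod_\alpha v_\alpha^{-\sigma v_\alpha}\,p_\alpha^{\sigma v_\alpha-1}\ dp_A\,dp_B
=\frac{1}{\Gamma(\sigma)}\prod_\alpha v_\alpha^{-\sigma v_\alpha}\,\Gamma(\sigma v_\alpha).
\end{align}

\subsection{Inverting the Laplace transform}

Binet's first formula \cite[\S12.31]{WhittakerW} states that, for $y>0$,
\begin{align*}
\log\Gamma(y)=\Big(y-\frac12\Big)\log y-y+\frac12\log2\pi+\int_0^\infty e^{-yt}\,\frac{b(t)}{t}\,dt,
\end{align*}
with $b$ as in \eqref{k-def}. We apply it to the four gamma functions in \eqref{laplace}. Since $\sum_\alpha v_\alpha=1$, the terms in $\sigma\log\sigma$ and in $\sigma$ cancel, and the remaining elementary terms add up to
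\begin{align*}
-\log\sigma+\log2\pi-\frac12\sum_\alpha\log v_\alpha=\log\frac{\tau(0)}{\sigma}.
\end{align*}
In the integral belonging to $\Gamma(\sigma v_\alpha)$ we substitute $h=v_\alpha t$. The result is
\begin{align}
\label{exponential}
\int_0^\infty e^{-\sigma h}\tau(h)\,dh=\frac{\tau(0)}{\sigma}\,e^{\hat k(\sigma)},
\qquad
\hat k(\sigma)=\int_0^\infty e^{-\sigma h}k(h)\,dh.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:period}]
Since $0\leq k^{*m}(h)\leq\|k\|_\infty^m\,h^{m-1}/(m-1)!$, the series $g=\sum_{m\geq1}k^{*m}/m!$ converges locally uniformly on $[0,\infty)$. Its sum is continuous and satisfies $g\geq k$. By monotone convergence, the Laplace transform of $g$ is $e^{\hat k}-1$. The function
\begin{align*}
h\longmapsto\tau(0)\Big(1+\int_0^hg(\tilde h)\,d\tilde h\Big)
\end{align*}
therefore has Laplace transform \eqref{exponential} for all $\sigma>0$. By uniqueness of Laplace transforms and continuity, it coincides with $\tau$ on $(0,\infty)$. It also takes the value $\tau(0)$ at $h=0$. This proves \eqref{series}. Finally, $\int_0^\infty k(h)\,dh=\infty$ by \eqref{k-ends}, so $\tau$ is unbounded.
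\end{proof}

\section{Conclusion}

We have proved the Barton--Lebowitz--Speer conjecture for all couplings, all positive densities and all temperatures. The argument has three parts. A gamma function identity shows that the period of \eqref{ELE} increases from the centre outwards. This fixes the direction of the shear of the linearised flow, and so excludes conjugate points during the first revolution. A degree count then shows that the mean densities determine the stable profile, unless they equal the couplings. As a result, the free energy is singular exactly on the set $\{r=v,\ \beta\geq\beta_c\}$, and $\F$ has no local minima other than its global ones.

The rotation argument uses the fact that the phase space is a plane, and gives no information about four or more species. It also does not apply to the irreversible model on a ring, whose stationary state is not described by \eqref{F-def}.

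\begin{thebibliography}{99}

\bibitem{AgrachevBB} A. Agrachev, D. Barilari and U. Boscain, \textit{A comprehensive introduction to sub-Riemannian geometry}, Cambridge University Press, 2020.

\bibitem{AkinL} E. Akin and V. Losert, \textit{Evolutionary dynamics of zero-sum games}, J. Math. Biol. \textbf{20} (1984), 231--258.

\bibitem{Alzer} H. Alzer, \textit{Complete monotonicity of a function related to the binomial probability}, J. Math. Anal. Appl. \textbf{459} (2018), 10--15.

\bibitem{AyyerCLMMS} A. Ayyer, E. A. Carlen, J. L. Lebowitz, P. K. Mohanty, D. Mukamel and E. R. Speer, \textit{Phase diagram of the ABC model on an interval}, J. Stat. Phys. \textbf{137} (2009), 1166--1204; arXiv:0905.4849. Erratum, J. Stat. Phys. \textbf{144} (2011), 920--921.

\bibitem{BartonLS} J. Barton, J. L. Lebowitz and E. R. Speer, \textit{Phase diagram of a generalized ABC model on the interval}, J. Stat. Phys. \textbf{145} (2011), 763--784; arXiv:1106.1942.

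\bibitem{BertiniCP} L. Bertini, N. Cancrini and G. Posta, \textit{On the dynamical behavior of the ABC model}, J. Stat. Phys. \textbf{144} (2011), 1284--1307; arXiv:1104.0822.

\bibitem{ClincyDE} M. Clincy, B. Derrida and M. R. Evans, \textit{Phase transition in the ABC model}, Phys. Rev. E \textbf{67} (2003), 066115; arXiv:cond-mat/0209674.

\bibitem{EvansKKM} M. R. Evans, Y. Kafri, H. M. Koduvely and D. Mukamel, \textit{Phase separation in one-dimensional driven diffusive systems}, Phys. Rev. Lett. \textbf{80} (1998), 425--429.

\bibitem{FayolleF} G. Fayolle and C. Furtlehner, \textit{Stochastic dynamics of discrete curves and multi-type exclusion processes}, J. Stat. Phys. \textbf{127} (2007), 1049--1094; arXiv:cond-mat/0603250.

\bibitem{Ouimet} F. Ouimet, \textit{Complete monotonicity of multinomial probabilities and its application to Bernstein estimators on the simplex}, J. Math. Anal. Appl. \textbf{466} (2018), 1609--1617.

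\bibitem{Rothe} F. Rothe, \textit{The periods of the Volterra--Lotka system}, J. Reine Angew. Math. \textbf{355} (1985), 129--138.

\bibitem{Schaaf} R. Schaaf, \textit{Global solution branches of two point boundary value problems}, Lecture Notes in Math. \textbf{1458}, Springer, 1990.

\bibitem{Villadelprat} J. Villadelprat, \textit{The period function of the generalized Lotka--Volterra centers}, J. Math. Anal. Appl. \textbf{341} (2008), 834--854.

\bibitem{Waldvogel} J. Waldvogel, \textit{The period in the Lotka--Volterra system is monotonic}, J. Math. Anal. Appl. \textbf{114} (1986), 178--184.

\bibitem{WhittakerW} E. T. Whittaker and G. N. Watson, \textit{A course of modern analysis} (4th ed.), Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
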